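\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}\def\OO{\mathbb O}
\def\F{\mathbb F}\def\K{\mathbb K}
\def\gf{\mathfrak g}\def\hf{\mathfrak h}\def\kf{\mathfrak k}
\def\sfr{\mathfrak s}\def\pf{\mathfrak p}\def\nf{\mathfrak n}
\def\lf{\mathfrak l}\def\vf{\mathfrak v}\def\uf{\mathfrak u}
\def\ff{\mathfrak f}\def\df{\mathfrak d}\def\rf{\mathfrak r}
\def\zf{\mathfrak z}\def\hb{\bar{\mathfrak h}}
\def\sll{\mathfrak{sl}}\def\gl{\mathfrak{gl}}\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}\def\spp{\mathfrak{sp}}\def\spin{\mathfrak{spin}}
\def\sA{\mathsf A}\def\sB{\mathsf B}\def\sC{\mathsf C}\def\sD{\mathsf D}
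\def\sE{\mathsf E}\def\sF{\mathsf F}\def\sG{\mathsf G}\def\sT{\mathsf T}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\case}[1]{\medskip\noindent$\bullet$ \emph{#1}}

\title[Reductive real spherical pairs]
{A short proof of the classification of reductive real spherical pairs
in the simple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Knop, Kr\"otz, Pecher
and Schlichtkrull, of the reductive real spherical subalgebras of simple
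real Lie algebras. The proof shows that one family has to be added to
their list, namely $\su(p,q)\subset\so^*(2p+2q)$ with $p$ and $q$ odd.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Real spherical pairs}
A subalgebra $\hf$ of a real reductive Lie algebra $\gf$ is \emph{real
spherical} if $\hf+\pf=\gf$ for some minimal parabolic subalgebra $\pf$.
If both algebras are complex, one simply says \emph{spherical}. The pair
$(\gf,\hf)$ is \emph{absolutely spherical} if $(\gf_\C,\hf_\C)$ is
spherical. Symmetric pairs are absolutely spherical, and absolutely
spherical pairs are real spherical.

Berger \cite{Be} listed the symmetric pairs. The reductive spherical pairs
over $\C$ were found by Kr\"amer \cite{Kr}, Brion \cite{Br} and Mikityuk
\cite{Mi}. For $\gf$ real and simple the classification is the main
theorem of Knop, Kr\"otz, Pecher and Schlichtkrull \cite{KKPS}. Our aim is
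to prove that theorem more simply.

\subsection{Main result}
We keep the notation of \cite{KKPS}. Thus $\sE_6^1,\dots,\sE_6^4$ are
EI--EIV, $\sE_7^2,\sE_7^3$ are EVI, EVII, $\sE_8^2$ is EIX, $\sF_4^2$ is
FII, and $\sG_2^1$ is split. The algebra $\spp(n)$ has rank $n$.

\begin{theorem}\label{main}
Let $\gf$ be a simple real Lie algebra and $\hf\subsetneq\gf$ a reductive
algebraic subalgebra. Then $\hf$ is real spherical if and only if at least
one of the following holds:
\begin{enumerate}
\item[(i)] $\gf$ is compact;
\item[(ii)] $(\gf,\hf)$ is symmetric, and thus occurs in
 \cite[Tableaux II]{Be};
\item[(iii)] $(\gf,\hf)$ is one of the non-symmetric absolutely spherical
 pairs in Table \ref{T2} or in Proposition \ref{complex}(c),(d);
\item[(iv)] $(\gf,\hf)$ is isomorphic to a pair in Table \ref{T1}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\small
\[\begin{array}{rlll}
&\gf&\hf\\ \hline
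(1)&\su(p_1+p_2,q_1+q_2)&\su(p_1,q_1)+\su(p_2,q_2)&(p_1,q_1)\ne(q_2,p_2)\\
(2)&\su(n,1)&\su(n-2q,1)+\spp(q)+\ff&\ff\subset\uf(1),\ 1\le q\le n/2\\
(3)&\sll(n,\HH)&\sll(n-1,\HH)+\ff&\ff\subset\C,\ n\ge3\\
(4)&\sll(n,\HH)&\sll(n,\C)&n\text{ odd}\\ \hline
(5)&\spp(p,q)&\su(p,q)&p\ne q\\
(6)&\spp(p,q)&\spp(p-1,q)&p,q\ge1\\ \hline
(7)&\so(2p,2q)&\su(p,q)&p\ne q\\
(8)&\so(2p+1,2q)&\su(p,q)&p\ne q-1,q\\
(9)&\so(n,1)&\so(n-2q,1)+\su(q)+\ff&\ff\subset\uf(1),\ 2\le q\le n/2\\
(10)&\so(n,1)&\so(n-4q,1)+\spp(q)+\ff&\ff\subset\spp(1),\ 2\le q\le n/4\\
(11)&\so(n,1)&\so(n-16,1)+\spin(9)&n\ge16\\
(12)&\so(n,q)&\so(n-7,q)+\sG_2&n\ge7,\ q=1,2\\
(13)&\so(n,q)&\so(n-8,q)+\spin(7)&n\ge8,\ q=1,2,3\\
(14)&\so(6,3)&\so(2)+\sG_2^1\\
(15)&\so(7,4)&\so(3)+\spin(4,3)\\
(16)&\so^*(2n)&\so^*(2n-2)&n\ge5\\
(17)&\so^*(10)&\spin(6,1)\text{ or }\spin(5,2)\\ \hline
(18)&\sE_6^4&\sll(3,\HH)+\ff&\ff\subset\uf(1)\\
(19)&\sE_7^2&\sE_6^2\text{ or }\sE_6^3\\
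(20)&\sF_4^2&\spp(2,1)+\ff&\ff\subset\uf(1)\\ \hline
(21)&\so^*(2p+2q)&\su(p,q)&p,q\text{ odd},\ p+q\ge6\\ \hline
\end{array}\]
\caption{}\label{T1}
\end{table}

\begin{remark}
Rows (1)--(20) form Table 1 of \cite{KKPS}, and the pairs in (iii) are
those of its Tables 6--8. Row (21) is not absolutely spherical and is
missing there. So \cite[Theorem 1.1]{KKPS} is false as stated for
$\gf=\so^*(4m)$, $m\ge3$. For all other $\gf$ it coincides with Theorem
\ref{main}.

The omission occurs in \cite[Lemma 9.1 and Proposition 9.4]{KKPS}. There
are two conjugacy classes of subalgebras $\sll(2m,\C)\subset\so(4m,\C)$,
and they behave differently with respect to $\so^*(4m)$. The summand
$\uf(1)$ responsible for row (21) is already visible in
\cite[Table 4, (8a)]{KKPS}.
\end{remark}

\subsection{Method of proof}
The proof in \cite{KKPS} has two stages. The maximal reductive real
spherical subalgebras are classified first. Their generic stabilizers are
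then computed from Luna diagrams and used to descend to smaller
subalgebras. We treat an arbitrary $\hf$ directly, by means of three
observations.

First, real sphericity passes to the fixed points of a compact group of
automorphisms (Corollary \ref{fix}). This reduces the tensor product
subalgebras, which require long computations with invariants in
\cite{KKPS}, to five numerical inequalities. Second, when the standard
module of a classical algebra splits under $\hf$, projecting a generic
flag to the summands gives a transitive action on a product of
Grassmannians, from which $\hf$ can be read off. Third, most pairs in
Table \ref{T1} can be verified by inspecting one representation of a
compact group.

As a result we need no local structure theorem, Luna diagrams, tables of
generic stabilizers or prehomogeneous vector spaces, nor Komrakov's list
of maximal real subalgebras. We do use classical lists from
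\cite{AVE,Be,Br,Dy,Kr,Mi,On}, as does \cite{KKPS}, and in rank one
Wolf's list \cite{Wo}.

\subsection{Earlier work}
The first and third observations rest on a general criterion of Miebach
and St\"otzel \cite{MS}, for which we include a proof. Real rank one was
treated by Kimelfeld \cite{Ki} and, with that criterion, by Knauss and
Miebach \cite{KM}. Section \ref{rank1} is a condensed version of their
approach. In higher rank we know of no proof besides that of \cite{KKPS}.
From that paper we have taken the use of the dimension bound together with
\cite{AVE} and \cite{Dy}, the idea of turning open orbits into transitive
actions so that \cite{On} applies, and the outline of Section \ref{abs}.

\section{Generalities}

\subsection{The complex flag variety}
Let $\gf$ be semisimple with Killing form $\kappa$, and let $\hf$ be
reductive and algebraic. Let $G_\C$ be simply connected with Lie algebra
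$\gf_\C$. Capital letters denote the connected subgroups belonging to
subalgebras. Let $\nf$ be the nilradical of a minimal parabolic subalgebra
$\pf$, and put $Y=G_\C/P_\C$.

The real flag manifold is Zariski dense in $Y$. Hence $\hf$ is real
spherical if and only if $H_\C$ has an open orbit on $Y$. For given $\gf$
this depends only on the $G_\C$-conjugacy class of $\hf_\C$, and for
quasi-split $\gf$ it means that $\hf$ is absolutely spherical. It implies
\begin{equation}\label{db}
\dim\hf\ge\dim\nf .
\end{equation}
If a dominant weight $\lambda$ is supported on the white nodes of the
Satake diagram, then the irreducible module $V(\lambda)$ is dual to the
space of sections of a line bundle on $Y$. A quotient of invariant
sections is an invariant function. Hence, as in \cite{VK}, a real
spherical $\hf$ satisfies
\begin{equation}\label{mult}
\dim V(\lambda)^\hf\le1 .
\end{equation}

Note also that a real form of a complex symmetric pair is symmetric, since
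the involution is $1$ on $\hf$ and $-1$ on $\hf^\perp$. We take such real
forms from \cite{Be} without further comment.

\subsection{The slice criterion}
Choose a Cartan involution $\theta$ that preserves $\hf$, with Cartan
decomposition $\gf=\kf+\sfr$. The compact group $K_H=K\cap H$ acts on
\[\vf=\sfr\cap\hf^\perp .\]

\begin{proposition}[Miebach--St\"otzel \cite{MS}]\label{crit}
The subalgebra $\hf$ is real spherical if and only if every $K$-orbit in
$\sfr$ meets $\vf$ in finitely many $K_H$-orbits.
\end{proposition}

\begin{proof}
Let $\hf$ be real spherical and let $\mathcal O\ne\{0\}$ be a $K$-orbit.
For $X\in\mathcal O$ let $c_1>\dots>c_{r+1}$ be the eigenvalues of
$\ad X$. For $j\le r$ let $F_j(X)\subset\gf$ be the sum of the first $j$
eigenspaces, $\pi_j$ the orthogonal projection onto it, and $v_j$ a
Pl\"ucker vector of it with $\|v_j\|^2=c_j-c_{j+1}$. The vector
$v=v(X)=(v_1,\dots,v_r)$ satisfies
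\begin{equation}\label{mom}
\langle Zv,v\rangle=\sum_j(c_j-c_{j+1})\tr(\pi_j\ad Z)=\kappa(X,Z)
\qquad(Z\in\gf_\C).
\end{equation}
If $X\in\vf$, then $v$ is a critical point of the norm on $H_\C v$, so
this orbit is closed \cite{KN}.

Let $T=(\C^*)^r$ scale the components, and let $C$ be the closure of
$TG_\C v$. By hypothesis $H_\C\times T$ has a dense orbit in $C$. So
$C/\!/H_\C$, which parametrizes the closed orbits, has a dense $T$-orbit
and therefore finitely many. Thus the flags $F(X)$ with
$X\in\mathcal O\cap\vf$ lie in finitely many $H_\C$-orbits. Being real,
they lie in finitely many orbits of $H=K_H\exp(\sfr\cap\hf)$.

Suppose that $F(X')=e^ZF(X)$ with $X,X'\in\mathcal O\cap\vf$ and
$Z\in\sfr\cap\hf$. By \eqref{mom} the function
$\sum_j(c_j-c_{j+1})\log\|e^{tZ}v_j\|$ is critical at $t=0$ and $t=1$. Its
$j$-th term is convex, and strictly convex unless $v_j$ is an eigenvector
of $Z$. Hence $F(X')=F(X)$ and $X'=X$. This proves finiteness.

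Conversely, assume finiteness. Let $f$ be the restriction to $\vf$ of a
polynomial map on $\sfr$ whose fibres are the $K$-orbits. Choose $X\in\vf$
at which $df$ has maximal rank and the centralizer $\lf$ of $X$ in $\gf$
has minimal dimension. The fibre of $f$ agrees near $X$ with $K_HX$, so
\begin{equation}\label{tan}
[\kf,X]\cap\vf\subset\ker df_X=[\kf\cap\hf,X].
\end{equation}

Given $X'\in\vf$, each $Z\in\lf$ extends to a smooth curve with
$[X+tX',Z_t]=0$. Differentiation gives $[X',Z]\in[X,\gf]=\lf^\perp$. Thus
$[\lf,\lf]\perp\vf$, and so $[\lf,\lf]\cap\sfr\subset\hf$. It follows that
$\hf$ contains all non-compact simple ideals of $\lf$. Let $\nf_X$ be the
sum of the positive eigenspaces of $\ad X$. For a minimal parabolic
$\pf\subset\lf+\nf_X$ we then have $\hf+\pf=\hf+\lf+\nf_X$, with
orthogonal complement $\hf^\perp\cap\nf_X$.

Write an element of this complement as $Z=[X,W]$ with $W\in\nf_X$. Then
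$[X,W+\theta W]=Z-\theta Z\in\vf$, so $W+\theta W\in\hf+\lf$ by
\eqref{tan}. Hence $0=\kappa(Z,W+\theta W)=\kappa([X,W],\theta W)$. The
last expression is negative definite in $W$. Therefore $Z=0$.
\end{proof}

The second half of the proof applies unchanged to a $\theta$-stable
subalgebra of $\gf$, equipped with the restriction of $\kappa$.

\begin{corollary}\label{fix}
Let $S$ be a compact group of automorphisms of $\gf$ which commutes with
$\theta$ and preserves $\hf$. If $(\gf,\hf)$ is real spherical, then so is
$(\gf^S,\hf^S)$.
\end{corollary}

\begin{proof}
If $X\in\vf^S$, then $(K_HX)^S$ is a compact manifold whose tangent space
at $X$ is $[\kf\cap\hf,X]^S=[\kf\cap\hf^S,X]$. So the $S$-fixed points in
each $K_H$-orbit form finitely many orbits of the identity component of
$K_H^S$. Now apply Proposition \ref{crit} in both directions.
\end{proof}

\subsection{Transitive actions on Grassmannians}
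We need the following special case of Onishchik's classification of
factorizations.

\begin{proposition}[Onishchik \cite{On}]\label{oni}
Let $\F=\R,\C$ or $\HH$, and let $U$ be a closed connected subgroup of the
unitary group of $\F^M$ which is transitive on $\Gr_m(\F^M)$, where
$1\le m\le M/2$. Then $\uf$ contains $\so(M)$, $\su(M)$ or $\spp(M)$
respectively, or up to conjugation one of the following holds:
\begin{enumerate}
\item[(a)] $\F=\C$, $m=1$, and $\uf=\spp(M/2)+\ff$ with
 $\ff\subset\uf(1)$;
\item[(b)] $\F=\R$, $m=1$, and $\uf$ is $\su(M/2)+\ff$ $(M\ge4$,
 $\ff\subset\uf(1))$, or $\spp(M/4)+\ff$ $(M\ge8$, $\ff\subset\spp(1))$,
 or $\spin(9)$ $(M=16)$;
\item[(c)] $\F=\R$, $m\le e$, $M=e+5$ and $\uf=\df_e$, where
 $\df_2=\sG_2$ and $\df_3=\spin(7)$.
\end{enumerate}
\end{proposition}

All these groups are transitive on the unit sphere. The group with Lie
algebra $\df_e$ is transitive on orthonormal $e$-frames. The stabilizer of
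a frame is $\SU(2)$, and it acts on the orthogonal complement as on
$\C^2\oplus\R$.

\begin{lemma}\label{sign}
Let $\hf\subset\so(a,b)$, $0<a\le b$, be a real form of one of the
irreducible subalgebras $\sG_2\subset\so(7)$, $\spin(7)\subset\so(8)$,
$\spin(9)\subset\so(16)$, $\sF_4\subset\so(26)$. Then $(a,b)$ is $(3,4)$,
$(4,4)$, $(8,8)$ in the first three cases, and $a\ge10$ in the last. In
the first two cases $\hf=\sG_2^1$ and $\hf=\spin(4,3)$.

The real forms of $\spin(7)$ in $\so^*(8)$ are $\spin(6,1)$ and
$\spin(5,2)$, and their complexifications are conjugate.
\end{lemma}

\begin{proof}
The involution $\theta$ is conjugation by a reflection $\tau$ of trace
$b-a$. As $\hf_\C$ has no outer automorphisms, Schur's lemma gives
$\tau=\pm g$ for a non-central involution $g\in H_\C$. Such involutions
have trace $-1$ in $\sG_2$, and trace $2$ or $-6$ in $\sF_4$. In
$\Spin(2k+1)$ they have the form $\pm e_1\cdots e_{4j}$ with orthonormal
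$e_i$. Conjugation by $e_1e_{2k+1}$ changes the sign, so the trace is $0$.
For $k=3$ only $j=1$ is possible.

By triality $\spin(7)\subset\so(8)$ is symmetric. Its real forms in
$\so^*(8)\simeq\so(6,2)$ are therefore the stabilizers of non-isotropic
vectors of $\R^{6,2}$.
\end{proof}

\section{The case of real rank one}\label{rank1}

In Sections \ref{rank1}--\ref{exc} we show that every real spherical
$\hf\subsetneq\gf$ is \emph{listed}, by which we mean that it is
absolutely spherical or occurs in Table \ref{T1}. Here $\gf$ is simple and
non-compact, and we may assume that it is not quasi-split.

\begin{proposition}\label{P1}
If $\gf$ has real rank one, then every real spherical $\hf$ is listed.
\end{proposition}

\begin{proof}
We have $\sfr=\F^n$ with $n\ge2$ and $\F=\R,\C,\HH$, or $\sfr=\OO^2$. The
group $K$ permutes the $\F$-lines, which in $\OO^2$ are $\{(x,\mu x)\}$
and $\{(0,x)\}$. The $K$-orbits are spheres, so by Proposition \ref{crit}
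the group $K_H$ is transitive on the real lines in $\vf$.

By Wolf \cite{Wo}, the Lie triple system $\sfr_H=\sfr\cap\hf$ is
$K$-conjugate to a real subspace of the first coordinate axis, or to
$\K^m$, where $m\ge2$ and $\K\subset\F$ is one of $\R,\C,\HH,\OO$. It
generates an ideal $\hf_0$ of $\hf$.

Suppose that $\sfr_H$ is not of the form $\F^m$. Then the first axis meets
both $\sfr_H$ and $\vf$ non-trivially. By transitivity, every $\F$-line
that meets $\vf$ non-trivially also meets $\sfr_H$ non-trivially. For the
last axis this forces $\sfr_H=\K^n$. For the line through
$(a,b,0,\dots,0)$, with non-zero $a,b\perp\K$, it gives $ba^{-1}\in\K$.
Hence $\dim\F=2\dim\K$, and $\hf_0\subset\gf$ is one of
\[\so(n,1)\subset\su(n,1),\qquad \su(n,1)\subset\spp(n,1),\qquad
\spp(2,1)\subset\sF_4^2 .\]
The centralizers are $0$, $\uf(1)$ and $\su(2)$. So $\hf$ is symmetric or
in row (5) or (20).

Now let $\sfr_H=\F^m$ and $\vf=\F^r$, where $m+r=n$. If $\F=\OO$, then
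either $\hf$ contains the maximal subalgebra $\so(8,1)$, or
$\hf\subset\spin(9)$ with equality by Proposition \ref{oni}. Both are
symmetric. Otherwise $\hf\subset\uf(m,1;\F)+\uf(r;\F)$, and $\hf_0$ is the
derived algebra of the first summand if $m\ge1$. The compact part of that
summand preserves each $\F$-line in $\vf$. So the projection of $\hf$ to
$\uf(r;\F)$ is transitive on $\Gr_1(\F^r)$, and we apply Proposition
\ref{oni}.

For $\F=\R$ we obtain a symmetric pair or rows (9)--(13). For $\F=\C$ we
obtain a symmetric pair or rows (1), (2). For $\F=\HH$ we find that $\hf$
contains each summand different from $\spp(1)$. It is then absolutely
spherical or in row (6).
\end{proof}

\section{The classical cases}\label{class}

Let $E$ be the defining module of $\gf$ over $\F=\R,\C$ or $\HH$, and let
$V=\C^N$ be the standard module of $\gf_\C$. The following algebras
remain.
\begin{equation}\label{list}
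\begin{array}{lllll}
\gf&&N&I&\dim\nf\\ \hline
\su(p,q)&2\le p\le q-2&p+q&1,\dots,p,\ q,\dots,N-1&2pq-p\\
\sll(n,\HH)&n\ge3&2n&2,4,\dots,N-2&2n(n-1)\\
\spp(p,q)&2\le p\le q&2p+2q&2,4,\dots,2p&4pq-p\\
\so(p,q)&2\le p\le q-3&p+q&1,\dots,p&pq-p\\
\so^*(2n)&n\ge5&2n&2,4,\dots,2\lfloor n/2\rfloor&n(n-1)-\lfloor n/2\rfloor
\end{array}
\end{equation}
The variety $Y$ consists of the flags in $V$ with set of dimensions $I$.
In the last three lines the flags are isotropic, and for $\so^*(4k)$ one
takes one connected component. According to the type of $\gf_\C$ we have
\begin{equation}\label{lin}
\dim\nf\ge4N-10\quad(\sll),\qquad \dim\nf\ge4N-18\quad(\spp),\qquad
\dim\nf\ge2N-6\quad(\so),
\end{equation}
except that $\dim\nf=12$ for $\sll(3,\HH)$. In all cases $\dim\nf>N$.

\subsection{Irreducible subalgebras}
The first lemma is not restricted to the ranges in \eqref{list}.

\begin{lemma}\label{tensor}
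Let $\gf$ be $\su(p,q)$, $\so(p,q)$ or $\spp(p,q)$ with $0<p<q$. If $\hf$
is irreducible on $V$ and is the direct sum of two non-zero ideals, then
$\hf$ is not real spherical.
\end{lemma}

\begin{proof}
We have $V=V_1\otimes V_2$ with $\dim V_i\ge2$. The involution $\theta$ is
conjugation by a unitary reflection $\tau$ with $\tr\tau\ne0$, and it
preserves both ideals. By Schur's lemma $\tau=\tau_1\otimes\tau_2$ with
$\tau_i^2=1$. The scalar product of $V$ factors as well, and so does the
bilinear form if there is one. Each $\tau_i$ is unitary and preserves the
bilinear form on $V_i$ up to sign. The sign is $+$ because
$\tr\tau_i\ne0$. We may therefore enlarge $\hf$ so that the ideals of
$\hf_\C$ are the full algebras $\sll(V_i)$, $\so(V_i)$ or $\spp(V_i)$.

After changing signs and numbering, the eigenspaces of $\tau_i$ satisfy
$\dim V_i^+>\dim V_i^-$ and $V_2^-\ne0$. Choose a plane
$V_1'\subset V_1^+$. Let $V_2'$ be the sum of subspaces of $V_2^-$ and
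$V_2^+$ of dimensions $1$ and $2$, or of dimensions $2$ and $4$ if $V_2$
is symplectic. A bilinear form gives $V_i$ a real or quaternionic
structure, and in that case we choose subspaces stable under it.

Let $S$ be generated by $s_1\otimes1$ and $1\otimes s_2$, where $s_i$ is
the reflection in $V_i'$. Then $\gf^S$ has a simple ideal $\gf'$ acting on
$V_1'\otimes V_2'$. Let $\hf'$ be the projection of $\hf^S$ to $\gf'$.
There are five possibilities:
\[\begin{array}{l|ccccc}
\text{types of }V_1,V_2&\sll,\sll&\so,\so&\spp,\spp&\spp,\so&\so,\spp\\
\hline
\gf'&\su(2,4)&\so(2,4)&\so(4,8)&\spp(1,2)&\spp(2,4)\\
\dim\hf'&3+8&1+3&3+21&3+3&1+21\\
\dim\nf'&14&6&28&7&30
\end{array}\]
Each violates \eqref{db}. The lemma follows from Corollary \ref{fix}.
\end{proof}

\begin{proposition}\label{P2}
Let $\gf$ be as in \eqref{list}. If $\hf\subsetneq\gf$ is real spherical
and irreducible on $V$, then $\gf_\C=\sll(V)$ and $\hf_\C$ is $\so(V)$ or
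$\spp(V)$. In particular $\hf$ is symmetric.
\end{proposition}

\begin{proof}
Being irreducible and traceless, $\hf$ is semisimple.

\case{$\hf$ is not simple.} By Lemma \ref{tensor}, $\gf$ is $\sll(n,\HH)$,
$\spp(p,p)$ or $\so^*(2n)$. Let $N_1,N_2\ge2$ be the dimensions of the two
tensor factors of $V$. For $\sll(n,\HH)$ we get
$\dim\hf\le N_1^2+N_2^2-2\le n^2+2<\dim\nf$. Otherwise
\[\dim\hf\le\tfrac12N_1(N_1+1)+\tfrac12N_2(N_2+1)\le3+\tfrac18N(N+2).\]
For $\spp(p,p)$ this is less than $\frac14N(N-1)=\dim\nf$. For $\so^*(2n)$
with $N\ge12$ it is less than $\frac14N(N-3)\le\dim\nf$. The value $N=10$
does not occur, since a self-dual module $\C^2\otimes\C^5$ is symplectic.

\case{$\hf$ is simple, but $\hf_\C$ is not.} Then $\theta$ exchanges the
two ideals of $\hf_\C$, so both tensor factors have dimension
$M=\sqrt N\ge3$. In type $\sll$ we have $\dim\hf\le2N-2$. Otherwise the
two factors carry forms of the same kind, and $V$ is orthogonal. Then
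$\dim\hf\le M(M+1)$, and $\dim\hf=6$ if $M=3$. All of this contradicts
\eqref{lin}.

\case{$\hf_\C$ is simple.} By \cite{AVE}, the irreducible modules with
$N<\dim\hf$ are, up to automorphisms, the standard modules of the
classical algebras and the following:
\begin{itemize}
\item[--] not self-dual: $S^2\C^m$ $(m\ge3)$, $\Lambda^2\C^m$ $(m\ge5)$
 and $\Lambda^3\C^m$ $(m=7,8)$ for $\sll(m)$, the half-spin modules of
 $\so(10)$ and $\so(14)$, and $\C^{27}$ for $\sE_6$;
\item[--] symplectic: $\Lambda^3\C^6$ for $\sll(6)$, $\Lambda_0^3\C^6$ for
 $\spp(3)$, the (half-)spin modules of $\so(11)$, $\so(12)$, $\so(13)$,
 and $\C^{56}$ for $\sE_7$;
\item[--] orthogonal: $\Lambda^2_0\C^{2m}$ for $\spp(m)$ $(m\ge3)$, and
 the four modules in Lemma \ref{sign}.
\end{itemize}
The standard modules give the conclusion. All others satisfy $\dim\hf<3N$.
In type $\sll$, \eqref{lin} then forces $N<10$, so $(N,\dim\hf)$ is
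$(6,8)$, $(7,14)$ or $(8,21)$. In type $\spp$ it forces $N<18$, which
leaves $(14,21)$. The lower bounds for $\dim\nf$ in these four cases are
$12$, $18$, $22$ and $38$, contrary to \eqref{db}.

In type $\so$, the algebra $\spp(m)$ has $N=2m^2-m-1$ and dimension
$2m^2+m<2N-6$. For $\so(p,q)$, Lemma \ref{sign} leaves only $\sF_4$, with
$\dim\nf\ge150$. For $\so^*(2n)$ there remain $\spin(9)$ and $\sF_4$, with
$\dim\nf=52$ and $150$. Again \eqref{db} fails.
\end{proof}

\subsection{Reducible subalgebras}
Now let $\gf$ be as in \eqref{list}, and let $\hf$ be real spherical and
reducible on $V$.

The traceless part of the commutant of $\hf$ in $\End_\F(E)$ is non-zero.
It is stable under the adjoint for the scalar product belonging to
$\theta$, and under the adjoint for the form defining $\gf$, if there is
one. These adjoints commute, so they have a common eigenvector $c$. If
$c^2$ is scalar, rescale $c$ to an element $\sigma$ with $\sigma^2=\pm1$.
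Otherwise let $\sigma$ be the reflection in an eigenspace of $c^2$.

Both adjoints send $\sigma$ to $\pm\sigma$. Hence its centralizer $\hb$ in
$\gf$ is a $\theta$-stable symmetric subalgebra containing $\hf$. The
algebra $\hb_\C$ is the stabilizer of the eigenspace decomposition
\[V=V_1\oplus V_2,\qquad N_i=\dim V_i,\qquad N_1\le N_2.\]
If there is a bilinear form, the $V_i$ are either both isotropic or
orthogonal to each other. If $\F=\HH$, the $N_i$ are even or equal.

Let $U\subset H_\C$ be the compact form determined by $\theta$. We write
$\Gr_m(V_i)$ for the compact manifold of $m$-dimensional subspaces of
$V_i$. When $V_i$ carries a non-degenerate bilinear form, we admit only
subspaces stable under its real or quaternionic structure.

\begin{lemma}\label{trans}
If the $V_i$ are isotropic, then $U$ is transitive on $\Gr_2(V_1)$.
Otherwise $U$ is transitive on $\Gr_m(V_1)\times\Gr_m(V_2)$ for each
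$m\in I$ with $m\le N_1$ and $m<N/2$.
\end{lemma}

\begin{proof}
Put $m=2$ in the isotropic case. For a flag in $Y$ let $F$ be its member
of dimension $m$. Let $F'$ be its member of codimension $m$ in type
$\sll$, and $F'=F^\perp$ otherwise. Let $\pi_i$ be the projection to
$V_i$. The conditions
\begin{equation}\label{dec}
\dim\pi_iF=m,\qquad V_i=\pi_iF\oplus(F'\cap V_i)\qquad(i=1,2)
\end{equation}
define a Zariski open subset of $Y$.

This subset is not empty. In the isotropic case take
$F=\langle e_1+f_2,\,e_2\pm f_1\rangle$ for dual bases $(e_j)$, $(f_j)$ of
$V_1$, $V_2$, with the sign that makes $F$ isotropic. Otherwise choose
$V_i=A_i\oplus B_i$ with $\dim A_i=m$, let $F$ be the graph of an
isomorphism $A_1\to A_2$, and let $F'=F+B_1+B_2$. In the presence of a
form, take orthogonal sums and an anti-isometry.

The decompositions of $V_i$ as in \eqref{dec} form the complexification of
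$\Gr_m(V_i)$. We thus obtain an $\bar H_\C$-equivariant rational map from
$Y$ to the complexification of the compact manifold in the lemma. It is
dominant, because the target is homogeneous. A $U$-invariant polynomial on
the compact manifold extends to an $H_\C$-invariant function on the
target, so it is constant. Such polynomials separate the $U$-orbits.
\end{proof}

\begin{lemma}\label{ideals}
Assume that the $V_i$ are not isotropic and that $N_1\ge2$. If $N_i\ge3$
or $1\in I$, then $\hf_\C$ has an ideal $\hf_i$ which acts on $V_i$ only
and equals $\sll(V_i)$, $\spp(V_i)$, $\so(V_i)$ or $\df_{e,\C}$. In the
last case $I$ contains no $m$ with $e<m\le\min(N_1,4)$.
\end{lemma}

\begin{proof}
Lemma \ref{trans} and Proposition \ref{oni} give these assertions for the
image of $\hf_\C$ in $\gl(V_i)$. Here we use $m=2$ if $N_i\ge3$ and $m=1$
if $N_i=2$, and $m=3,4$ for the last assertion. It remains to see that no
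simple ideal of $\uf$ acts on both summands. If $N_1=2$ this is clear,
since the derived algebra of the image in $\gl(V_2)$ is simple of
dimension greater than $3$.

Let $N_1\ge3$. A maximal torus of $U$ fixes a point in each $\Gr_2(V_i)$,
and by transitivity the stabilizers satisfy $\uf_1+\uf_2=\uf$. Their
orthogonal complements $\rf_1,\rf_2$ are thus sums of root spaces with no
root in common. Hence $\rf_1\subset\uf_2$ and $\rf_2\subset\uf_1$, which
gives $[\rf_1,\rf_2]\subset\rf_1\cap\rf_2=0$. So the ideals
$\rf_i+[\rf_i,\rf_i]$ commute. The $i$-th of them contains every simple
ideal that acts non-trivially on $V_i$.
\end{proof}

\begin{proposition}\label{P3}
Let $\gf$ be as in \eqref{list}. If $\hf$ is real spherical and reducible
on $V$, then it is listed.
\end{proposition}

\begin{proof}
We assume that $\hf$ is not absolutely spherical, and refer to the left
column of Table \ref{T2} for Kr\"amer's list.

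\case{The $V_i$ are isotropic.} Here $N_1\ge4$. Lemma \ref{trans} and
Proposition \ref{oni} give $\hf_\C=\sll(V_1)$, that is, $\hf=[\hb,\hb]$.
For $\so(p,q)$ this is row (7), and for $\spp(p,q)$ with $p\ne q$ it is
row (5). For $\spp(p,p)$ the Pl\"ucker vectors of $V_1$ and $V_2$
contradict \eqref{mult}.

For $\so^*(2n)$ the integer $n$ is even, and $\hb$ is $\gl(n/2,\HH)$ or
$\uf(k,l)$. In the first case $V_1$ and $V_2$ are quaternionic and hence
occur in flags of $Y$, so their pure spinors contradict \eqref{mult}. In
the second case $K=\Un(n)$ acts on the space $\sfr=\Skew_n$ of complex
skew matrices, and
\begin{equation}\label{skew}
\vf=\Skew_k\oplus\Skew_l,\qquad
K_H=\{(g,h)\in\Un(k)\times\Un(l):\det g=\det h\}.
\end{equation}
If $k,l$ are even, the function $\Pf(A)\overline{\Pf(B)}$ is
$K_H$-invariant and takes infinitely many values on a generic orbit of
$\Un(k)\times\Un(l)$. This contradicts Proposition \ref{crit}. So $k,l$
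are odd, which is row (21).

\medskip
From now on the $V_i$ are not isotropic.

\case{$\gf=\su(p,q)$.} If $N_1=1$, Lemma \ref{trans} and Proposition
\ref{oni} show that $\hf_\C$ contains $\sll(V_2)$ or $\spp(V_2)$, both of
which are spherical. If $N_1\ge2$, Lemma \ref{ideals} gives
$\hf=[\hb,\hb]$. Since $p\ne q$, this is row (1).

\case{$\gf=\sll(n,\HH)$.} If $N_1=2$, Lemma \ref{ideals} gives
$\hf=\sll(n-1,\HH)+\ff$ with a Lie subalgebra $\ff\subset\HH$. By our
assumption $\ff$ does not contain $\spp(1)$, so it lies in a copy of $\C$.
This is row (3). If $N_1\ge3$, then $\hf=[\hb,\hb]$ and $N_1=N_2=n$. There
are two independent invariants in $\Lambda^nV$, so $n$ is odd by
\eqref{mult}. This is row (4).

\case{$\gf=\spp(p,q)$.} Lemma \ref{ideals} leaves only $N_1=2$ and
$\hf_\C=\spp(V_2)$, which is row (6).

\case{$\gf=\so^*(2n)$.} If $N_1\ge4$, Lemma \ref{ideals} gives $\hf=\hb$.
So $N_1=2$, and $\hf_2$ is $\so(V_2)$ or $\spin(7,\C)$. In both cases
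$\hf_2+\so(V_1)$ is spherical. Hence $\hf_\C=\hf_2$, and with Lemma
\ref{sign} we obtain rows (16) and (17).

\case{$\gf=\so(p,q)$ and $N_1=1$.} Here $\hb=\so(a,b)$ with $0<a\le b-2$,
and $U$ is transitive on $\Gr_1(V_2)$. We go through Proposition
\ref{oni}. Lemma \ref{sign} excludes $\sG_2$, $\spin(7)$ and $\spin(9)$.
If $\uf=\spp(k)+\ff$, enlarge $\hf$ to the normalizer in $\hb$ of its
ideal of type $\spp(k)$. This is a real form of $\spp(k)+\spp(1)$,
irreducible on $V_2$. It is real spherical in $\hb=\gf^\sigma$ by
Corollary \ref{fix}, contrary to Lemma \ref{tensor}. Since $\so(N_2)$ and
$\gl(N_2/2)$ are spherical in $\gf_\C$, only $\uf=\su(N_2/2)$ is left. As
$a\ne b$, the normalizer of $\hf$ in $\hb$ is $\uf(a/2,b/2)$. This is row
(8).

\case{$\gf=\so(p,q)$ and $N_1\ge2$.} As $p\ne q$, the decomposition of $V$
is defined over $\R$. By Lemma \ref{ideals} we have $\hf_\C=\hf_1+\hf_2$,
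and at least one summand is $\df_{e,\C}$. Let it act on the summand $E'$
of $E=E'\oplus E''$. Then
\[\dim E'=e+5,\qquad \min(p,\dim E'')\le e.\]
If $E'$ is indefinite, then $p\ge e+1$ by Lemma \ref{sign}, and hence
\[2e+5\le2p+3\le N=e+5+\dim E''\le2e+5 .\]
Equality holds throughout, and we obtain rows (14) and (15).

Otherwise every summand of this kind acts on a definite space. Then
$p\le\dim E''$, so $p\le e$, and $E''$ has signature $(p,q-e-5)$. In
particular $E''$ is not a definite space of dimension $7$ or $8$. Hence
$\hf=\so(E'')+\df_e$, which gives rows (12) and (13).
\end{proof}

\section{The exceptional cases}\label{exc}

The following algebras remain. The white nodes are given in Bourbaki's
numbering.
\[\begin{array}{l|ccccc}
\gf&\sE_6^3&\sE_6^4&\sE_7^2&\sE_7^3&\sE_8^2\\ \hline
\text{white nodes}&1,2,6&1,6&1,3,4,6&1,6,7&1,6,7,8\\
\dim\nf&30&24&60&51&108
\end{array}\]

\begin{proposition}\label{P4}
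For these $\gf$, every real spherical $\hf$ is listed.
\end{proposition}

\begin{proof}
We name complex subalgebras by their types, with $\sT$ for a
one-dimensional torus. By \cite{Dy}, the maximal reductive subalgebras of
dimension at least $24$, $51$, $108$ respectively are
\[\sE_6:\ \sF_4,\ \sC_4,\ \sD_5\sT,\ \sA_5\sA_1,\ \sA_2^3;\qquad
\sE_7:\ \sA_7,\ \sE_6\sT,\ \sD_6\sA_1,\ \sF_4\sA_1;\qquad
\sE_8:\ \sD_8,\ \sE_7\sA_1 .\]
All but $\sA_2^3$ and $\sF_4\sA_1$ are symmetric.

Suppose first that $\hf_\C$ contains the largest simple ideal of one of
the symmetric ones. If $\hf_\C$ is not spherical, there are two
possibilities.

\case{$\hf_\C=\sE_6\subset\sE_7$.} For $\sE_7^2$ this is row (19). For
$\sE_7^3$ it contradicts \eqref{mult}, as $V(\omega_7)$ splits into
summands of dimensions $27,27,1,1$.

\case{$\hf_0\subset\hf_\C\subset\hf_0+\C h$.} Here $(e,h,f)$ is the
$\sll(2)$-triple of the highest root, and $\hf_0=\sA_5,\sD_6,\sE_7$ is its
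centralizer. For $\sE_6^4$ this is row (18). In the other four cases the
highest root is supported on a white node, so $Y$ maps onto the
projectivized minimal nilpotent orbit. There the function
$\kappa(x,e)\kappa(x,f)/\kappa(x,h)^2$ is $H_\C$-invariant. It is non-zero
at $x=e+h-f$, and zero at a root vector for a root $\alpha$ with
$\alpha(h)=1$. So there is no open orbit.

\medskip
In all other cases $\hf_\C$ lies in $\sA_2^3$ or $\sF_4\sA_1$, or in an
algebra obtained from one of the symmetric ones by replacing the largest
simple ideal by a maximal reductive subalgebra. By \cite{Dy} and
\eqref{db} the possible replacements are
\begin{gather*}
\sF_4\supset\sB_4,\ \sC_3\sA_1;\qquad \sC_4\supset\sC_3\sA_1;\qquad
\sD_5\supset\sB_4,\ \sD_4\sT,\ \sA_4\sT,\ \sB_3\sA_1;\\
\sA_5\supset\sA_4\sT,\ \sC_3;\qquad \sE_6\supset\sF_4;\qquad
\sD_6\supset\sB_5 .
\end{gather*}
Note that $\sA_4\sT^2\subset\sA_4\sA_1\sT$ and
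$\sF_4\sT\subset\sF_4\sA_1$. It suffices to show that none of the
following algebras $\rf$ has an open orbit on $Y$.

\case{$\rf\subset\sE_6$.} We record the splitting of $\C^{27}$ and the
dimension $z$ of the centralizer of $\rf$:
\[\begin{array}{l|cccccc}
\rf&\sA_2^3&\sC_3\sA_1&\sB_4\sT&\sB_3\sA_1\sT&\sA_4\sA_1\sT&\sD_4\sT^2\\
\hline
\C^{27}&9,9,9&1,12,14&1,1,9,16&1,3,7,16&2,5,10,10&1,1,1,8,8,8\\
z&0&0&1&1&1&2
\end{array}\]
There are always at least $z+3$ summands. Since
$\End(\C^{27})=\C\oplus\gf_\C\oplus V(\omega_1+\omega_6)$, the last module
has at least two independent invariants, contrary to \eqref{mult}.

\case{$\rf=\sB_5\sA_1\subset\sE_7$.} By \eqref{db} we have $\gf=\sE_7^3$.
The module $\C^{56}$ has three symplectic summands, of dimensions
$2,22,32$. As $\Lambda^2\C^{56}=\C\oplus V(\omega_6)$, this contradicts
\eqref{mult}.

\case{$\rf=\sF_4\sA_1\subset\sE_7$.} Again $\gf=\sE_7^3$. There is one
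conjugacy class of such $\rf$, so it is enough to test one real form. We
use Tits' model \cite{Ti}
\[\gf=\Der(J)\oplus\bigl(\sll(2,\R)\otimes J\bigr),\qquad
\hf=\Der(J)\oplus\bigl(\sll(2,\R)\otimes1\bigr),\]
where $J$ is the Jordan algebra of Hermitian $3\times3$ matrices over
$\OO$. The fixed points of $S=\operatorname{Aut}(\OO)$ in $J$ are the real
symmetric matrices. Thus $\gf^S=\spp(3,\R)$ and
$\hf^S=\so(3)+\sll(2,\R)$. Since $6<9$, this pair violates \eqref{db}, and
Corollary \ref{fix} excludes $\hf$.
\end{proof}

\section{Verification of Table \ref{T1}}

\begin{proposition}\label{P5}
All pairs in Table \ref{T1} are real spherical.
\end{proposition}

\begin{proof}
We may take $\ff=0$. Compact groups are named up to coverings.

\case{Rows (2), (6), (9)--(11), (16), (18), (20).} The space $\vf$ is, in
this order,
\[\HH^q,\quad\HH^q,\quad\C^q,\quad\HH^q,\quad\R^{16},\quad\C^{n-1},\quad
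\HH^3,\quad\HH^2,\]
and $K_H$ contains the corresponding group $\Sp$, $\SU$ or $\Spin(9)$. It
is therefore transitive on spheres, and Proposition \ref{crit} applies.

\medskip
In the next five cases we give an absolutely spherical $\hb\supset\hf$
with the same space $\vf$, such that $K_H$ and $K_{\bar H}$ have the same
orbits on $\vf$. This suffices by Proposition \ref{crit}.

\case{Row (3).} Take $\hb=\hf+\spp(1)$. Here $\vf=\HH^{n-1}\oplus\R$, and
the orbits of both groups are the spheres in $\HH^{n-1}\times\{t\}$.

\case{Rows (12), (13).} Take $\hb=\so(n-e-5,q)+\so(e+5)$. Here
$\vf=\R^{e+5}\otimes\R^q$ with $q\le e$, and we use transitivity on
orthonormal $q$-frames.

\case{Rows (1), (5), (7), (8), (19).} Take $\hb=\hf+\uf(1)$. In row (1) we
may assume $p_1+q_1=p_2+q_2$, since otherwise $\hf$ is absolutely
spherical. Then $p_1\ne q_2$ and $p_2\ne q_1$. In row (19) it suffices to
treat $\sE_6^2$, as the two complexifications are conjugate. The spaces
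$\vf$ consist of complex matrices:
\[\Mat_{p_1,q_2}\oplus\Mat_{p_2,q_1},\quad\Mat_{p,q},\quad\Mat_{p,q},\quad
\Mat_{p,q}\oplus\Mat_{1,q},\quad\Mat_{6,2}.\]
The group $K_{\bar H}$ acts through the evident unitary groups, which in
row (8) are $\Un(p)$ and $\Un(q)$, and $K_H$ contains their special
unitary subgroups. Now $\SU(m)$ and $\Un(m)$ have the same orbits on
tuples of fewer than $m$ vectors in $\C^m$. Apply this to the longer side
of each matrix. In row (8), $K_H$ is the kernel of a character that is
non-trivial on both factors, so it suffices to apply it to $\Un(p)$ if
$p>q$, and to $\Un(q)$ if $q>p+1$.

\case{Rows (4), (21).} Again take $\hb=\hf+\uf(1)$. Here $\vf=\Skew_n$,
respectively $\vf=\Skew_p\oplus\Skew_q$ as in \eqref{skew}. A skew matrix
of odd size $m$ is singular, so $\SU(m)$ and $\Un(m)$ have the same orbits
on $\Skew_m$.

\case{Row (17).} By Lemma \ref{sign} we may take $\hf=\spin(6,1)$. Let
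$\hb=\hf+\so^*(2)$. Then $K_H=\SU(4)$ acts on $\vf=\R^6\oplus\C^4$. It is
transitive on $S^5\times S^7$, since the stabilizer of a point of $S^5$ is
$\Sp(2)$.

\medskip
Two pairs are left, and we treat them on $Y$.

\case{Rows (14), (15).} Here $\hf_\C=\so(e,\C)+\df_{e,\C}$ acts on
$\C^e\oplus\C^{e+5}$, and $Y$ consists of isotropic flags of length $e+1$.
Choose orthonormal $e$-frames $(a_j)$ in $\R^e$ and $(b_j)$ in $\R^{e+5}$,
and let $F_j$ be spanned by $a_1+ib_1,\dots,a_j+ib_j$. The stabilizer of
$F_1\subset\dots\subset F_e$ fixes all $a_j,b_j$ up to sign, so its
identity component is $\SL(2,\C)$. This group acts by left multiplication
on $F_e^\perp/F_e\simeq\Mat_{2,2}\oplus\C$, with quadratic form
$\det A-t^2$. The isotropic line through $(\mathbf 1,1)$ has trivial
stabilizer. So $H_\C$ has an orbit of dimension $\dim\hf=15$, respectively
$24$, and this equals $\dim\nf$.
\end{proof}

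\section{Absolutely spherical pairs}\label{abs}

It remains to make the absolutely spherical pairs explicit. Kr\"amer's
theorem \cite{Kr} says that a proper reductive subalgebra of a complex
simple Lie algebra is spherical if and only if it is symmetric or occurs
in the left column of Table \ref{T2}.

\subsection{The complex cases}

\begin{proposition}\label{complex}
Let $\gf$ be complex simple. A real reductive subalgebra
$\hf\subsetneq\gf$ is absolutely spherical if and only if it is one of the
following:
\begin{enumerate}
\item[(a)] a real form of $\gf$, which is symmetric;
\item[(b)] a complex spherical subalgebra;
\item[(c)] $\spp(n,\C)+\ff\subset\spp(n+1,\C)$, where $\ff$ is $\spp(1)$
 or $\spp(1,\R)$;
\item[(d)] $\hf'+\zf$, where $\hf'$ is the complex semisimple algebra in
 row K1, K2, K3 or K5 of Table \ref{T2}, and $\zf$ is a real line in its
 centralizer.
\end{enumerate}
\end{proposition}

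\begin{proof}
We have $\gf_\C\simeq\gf\oplus\gf$. Consider the reductive spherical
subalgebras of $\gf\oplus\gf$ in which some simple ideal projects
non-trivially to both summands. By \cite{Br,Mi} they are, up to
automorphisms, the diagonal and
$\spp(n)+\operatorname{diag}\spp(1)+\spp(n)$ for $\gf=\spp(n+1)$. These
give (a) and (c).

Otherwise $\hf'=[\hf,\hf]$ is a complex subalgebra of $\gf$. If $\hf$ is
real spherical, then $\hf+i\hf$ is spherical and so has center of
dimension at most one. Hence $\hf$ is complex, or $\hf=\hf'+\zf$ with a
real line $\zf$. In the latter case, for a suitable Borel subalgebra
$\pf$, the complex subspace $\hf'+\pf$ has real codimension at most one.
It is therefore all of $\gf$. So $\hf'$ is spherical with non-zero
centralizer, which gives (d). Conversely, the algebras in (b) and (d) are
real spherical, and $\gf$ is quasi-split.
\end{proof}

\subsection{The non-complex cases}

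\begin{proposition}\label{P6}
The real forms with non-compact $\gf$ of the pairs K1--K11 are those in
the right column of Table \ref{T2}.
\end{proposition}

\begin{proof}
In K1--K4 the normalizer of $[\hf,\hf]$ is symmetric, so the real forms
are read off from \cite{Be}.

In K5--K10 split the defining module of $\gf$ as $E_0\oplus E_1$, where
$E_0$ is the subspace annihilated by $[\hf,\hf]$ and $E_1$ is its
invariant complement. In K5 and K6 the pair induced on $E_1$ is a real
form of one of the symmetric pairs $(\sll(2n),\spp(n))$ and
$(\so(2n),\gl(n))$. In K7--K10 it is compact or given by Lemma \ref{sign},
and the split octonions realize $\sG_2^1\subset\so(4,3)$ and
$\spin(4,3)\subset\so(4,4)$. Adding $E_0$ with each possible signature
gives the table.

In K11, $\hf$ is the stabilizer in $\sG_2^1$ of a non-isotropic vector of
$\R^{4,3}$. It is $\sll(3,\R)$ or $\su(2,1)$, according as the orthogonal
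complement has signature $(3,3)$ or $(4,2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\hf$ be real spherical and $\gf$ non-compact. If $\gf$ is
quasi-split, then $\hf$ is absolutely spherical. Otherwise it is listed,
by Propositions \ref{P1}, \ref{P2}, \ref{P3} and \ref{P4}. The absolutely
spherical pairs are exactly those in (ii) and (iii), by Propositions
\ref{complex} and \ref{P6}. Conversely, the pairs in (i) are real
spherical because $\pf=\gf$, those in (ii) and (iii) because they are
absolutely spherical, and those in (iv) by Proposition \ref{P5}.
\end{proof}

\subsection{Table}
In Table \ref{T2} the algebras on the left are complex, and $p+q=n$
wherever $p,q$ appear.

\begin{table}[ht]
\footnotesize
\[\begin{array}{lll}
&\text{complex pair}&\text{real forms}\\ \hline
\text{K1}&\sll(m+n)\supset\sll(m)+\sll(n),\ m>n\ge1
 &\sll(m+n,\R)\supset\sll(m,\R)+\sll(n,\R)\\
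&&\sll(\frac{m+n}2,\HH)\supset\sll(\frac m2,\HH)+\sll(\frac n2,\HH),
 \ m,n\text{ even}\\
&&\su(a+b,m+n-a-b)\supset\su(a,m-a)+\su(b,n-b)\\ \hline
\text{K2}&\so(2n)\supset\sll(n),\ n\ge3\text{ odd}
 &\so(2p,2q),\ \so^*(2n)\supset\su(p,q);\quad\so(n,n)\supset\sll(n,\R)\\
 \hline
\text{K3}&\sE_6\supset\so(10)
 &\sE_6^1\supset\so(5,5);\quad\sE_6^2\supset\so(6,4),\ \so^*(10)\\
&&\sE_6^3\supset\so(10),\ \so(8,2),\ \so^*(10);\quad
 \sE_6^4\supset\so(9,1)\\ \hline
\text{K4}&\spp(n)\supset\spp(n-1)+\C,\ n\ge2
 &\spp(n,\R)\supset\spp(n-1,\R)+\R,\ \spp(n-1,\R)+i\R\\
&&\spp(p,q)\supset\spp(p-1,q)+i\R\\ \hline
\text{K5}&\sll(2n+1)\supset\spp(n)+\ff,\ \ff\subset\C,\ n\ge2
 &\sll(2n+1,\R)\supset\spp(n,\R)+\ff,\ \ff\subset\R\\
&&\su(2p+1,2q)\supset\spp(p,q)+\ff,\ \ff\subset i\R\\
&&\su(n+1,n)\supset\spp(n,\R)+\ff,\ \ff\subset i\R\\ \hline
\text{K6}&\so(2n+1)\supset\gl(n),\ n\ge2
 &\so(2p+1,2q)\supset\uf(p,q);\quad\so(n+1,n)\supset\gl(n,\R)\\ \hline
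\text{K7}&\so(9)\supset\spin(7)
 &\so(5,4)\supset\spin(4,3);\quad\so(8,1)\supset\spin(7)\\ \hline
\text{K8}&\so(10)\supset\spin(7)+\C
 &\so(5,5)\supset\spin(4,3)+\R;\quad\so(6,4)\supset\spin(4,3)+i\R\\
&&\so(9,1)\supset\spin(7)+\R;\quad\so(8,2)\supset\spin(7)+i\R\\
&&\so^*(10)\supset\spin(6,1)+i\R,\ \spin(5,2)+i\R\\ \hline
\text{K9}&\so(7)\supset\sG_2&\so(4,3)\supset\sG_2^1\\
\text{K10}&\so(8)\supset\sG_2
 &\so(4,4),\ \so(5,3)\supset\sG_2^1;\quad\so(7,1)\supset\sG_2\\
\text{K11}&\sG_2\supset\sll(3)&\sG_2^1\supset\sll(3,\R),\ \su(2,1)\\ \hline
\end{array}\]
\caption{}\label{T2}
\end{table}

\end{document}
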